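\documentclass[letterpaper, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
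\newcommand{\TSp}{\mathbf{TSp}_q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Lie}{Lie}

\title[On Kim's restriction formulas]{On Kim's restriction formulas for total Springer representations: a proof without bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
D.~Kim computed the restriction, from type $BC_n$ to type $BC_{n-1}$, of the total Springer representations attached to the symplectic Lie algebra in characteristic 2 and to the exotic nilpotent cone. We prove both formulas by one short argument, which uses no normal form and rests on the evenness of the rank of an alternating form. The equivalence of the two formulas follows from the same argument.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents
\setlength{\parskip}{4pt}

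\section{Introduction}
The subject of this paper is a pair of formulas due to D.~Kim \cite[Theorems 7.1 and 12.1]{kim19}. They describe how total Springer representations restrict to a maximal parabolic subgroup of the Weyl group, for $\Lie Sp_{2n}$ in characteristic 2 and for Kato's exotic nilpotent cone \cite{kat09}. As in good characteristic \cite{kim18}, the restriction is a sum over the lines $l$ killed by a nilpotent operator $N$, and the difficulty is to find the orbit induced on $l^\perp/l$ for every $l$. Kim does this in coordinates, separately for the two theories. Each calculation has four cases with further subcases, and in the exotic setting a new Jordan basis is written down for each subcase.

We draw on several earlier ideas. Kato \cite{kat11} observed that an element of $\Lie Sp_{2n}$ in characteristic 2 determines a vector $v$, and used this to relate the two cones; see also \cite{ahs11}. The Jordan type of $V/\kk[N]v$ appears as an invariant in the work of Achar--Henderson \cite{ah08} and Travkin \cite{tra09}. Apart from \cite{kim19}, the work closest to ours is that of Nandakumar--Rosso--Saunders \cite[Section 4]{nrs18}. They follow this invariant from $V$ to $l^\perp/l$ by applying Spaltenstein's box-removal rule \cite{spa76} twice, and locate the two boxes by a calculation in a normal basis.

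In the first part we prove Kim's formulas (Theorems \ref{thm:main} and \ref{thm:exo}) simultaneously, without choosing a basis. The point is that in both theories the forms $\br{N^ix,y}$ are alternating on $M=(\kk[N]v)^\perp$. This has two consequences. First, the orbit on $l^\perp/l$ is read off from the heights of $l$ in $M$, $V$ and $V/\kk[N]v$ (Lemma \ref{lem:line}). Second, the three height filtrations differ by at most one dimension, and a parity decides their relative position (Lemma \ref{lem:filt}). What remains is to count points in differences of projective spaces. We quote only the classification of the orbits and basic properties of the Springer sheaves. No result of \cite{kim18,kim19} is used.

In the second part we deduce that the two formulas are equivalent (Section \ref{sec:equiv}), which \cite{kim19} obtains from limit symbols and the Lusztig--Shoji algorithm. Section \ref{sec:example} contains an example.

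\section{Definitions and notations}

\subsection{Weyl groups and cohomology}
Let $n\geq1$, let $W$ be the Weyl group of type $BC_n$, and let $W'$ be its standard parabolic subgroup of type $BC_{n-1}$. Varieties are over $\kk=\overline{\mathbb F}_q$, cohomology has coefficients in $\ql$ with $\ell\nmid q$, and $F$ is the geometric Frobenius. Intervals are intervals of integers, and $\one_I$ is the indicator function of $I\subset\bN=\{0,1,2,\dots\}$.

\subsection{Partitions}
The set of nonzero parts of a partition $\lambda$ is $\und\lambda$. The numbers of parts of $\lambda$ which are $=r$, $\geq r$, $>r$ are $m_r$, $m_{\geq r}$, $m_{>r}$. We obtain $\lambda^{(r)}$ from $\lambda$ by replacing two parts $r,r$ with $r-1,r-1$, and $\lambda^{[r]}$ by replacing one part $r$ with $r-2$. We obtain $\mu^{\pm[a,b]}$ from $\mu$ by adding $\pm1$ to $\mu_i$ for $a\leq i\leq b$. The symbols $+$ and $\cup$ denote the termwise sum and the multiset union of partitions.

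\subsection{Heights}
Let $N$ be a nilpotent operator on a finite-dimensional space $U$. Its Jordan type is encoded by the function
\[d_U(s)=\dim\ker(N^s|_U)=\dim U/N^sU\qquad(s\in\bN),\]
which is the same for $U$ and its dual. The number of Jordan blocks of size $\geq s$ is $d_U(s)-d_U(s-1)=\dim(\ker N\cap N^{s-1}U)$. The \emph{height} of $u\in\ker N$ is $\Ht_U(u)=\sup\{s\mid u\in N^{s-1}U\}$, which is $\infty$ for $u=0$. Dividing by $\kk u$ lowers $\dim U/N^sU$ exactly when $u\notin N^sU$. This gives the box-removal rule
\begin{equation}\label{eq:box}
d_{U/\kk u}=d_U-\one_{[\Ht_U(u),\infty)}.
\end{equation}

\part{The two restriction formulas}

\section{Setup}
Let $V$ be a $2n$-dimensional symplectic space defined over $\Fq$, and let $G=Sp(V)$. Throughout, $N$ is a nilpotent operator on $V$ with $\br{Nx,y}=\br{x,Ny}$. We treat two cases together.
\begin{enumerate}[label=$\bullet$, leftmargin=*]
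\item In the \emph{exotic case}, $q$ is odd and $\cN$ is the variety of all pairs $z=(N,v)$ with $v\in V$. Here $\br{N^iy,y}=0$ for all $y\in V$ and $i\geq0$.
\item In the \emph{symplectic case}, $q$ is even and $\cN$ is the variety of all $N$, that is, the nilpotent cone of $\Lie G$. The quadratic form $\br{Ny,y}$ is additive, so it equals $\br{v,y}^2$ for a unique $v\in V$. We again write $z=(N,v)$. Here
\begin{equation}\label{eq:square}
\br{N^{2i}y,y}=0,\qquad \br{N^{2i+1}y,y}=\br{v,N^iy}^2.
\end{equation}
\end{enumerate}
Put $C=\kk[N]v$ and $M=C^\perp$. In both cases
\begin{equation}\label{eq:alt}
\br{N^iy,y}=0\qquad\text{for all } y\in M \text{ and } i\geq0.
\end{equation}
An $N$-stable subspace $U\subset V$ is dual to $V/U^\perp$. In particular $M$ and $V/C$ have the same Jordan type, which we call $\hat\lambda$. The Jordan type of $V$ is called $\lambda$.

Let $\cB$ be the variety of complete flags $V_\bullet$ with $V_i^\perp=V_{2n-i}$. The Springer fiber of $z$ is
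\[\cB_z=\{V_\bullet\in\cB\mid NV_i\subset V_{i-1}\text{ for all } i\geq 1,\ v\in V_n\}.\]
(In the symplectic case the condition on $v$ follows from the condition on $N$.) Call a line $l\subset\ker N$ \emph{admissible} if $l\perp v$, or equivalently $l\subset M$. Such a line gives a point $z_l=(N|_{l^\perp/l},v+l)$ of the cone attached to $l^\perp/l$. The map $\cB_z\to\bP(V)$, $V_\bullet\mapsto V_1$, has fiber $\cB_{z_l}$ over an admissible line $l$, and its other fibers are empty.

\section{Nilpotent orbits}

\subsection{Three filtrations}
For $s\geq1$ consider the subspaces $K_s\subset L_s\subset E_s$ given by
\[K_s=\ker N\cap N^{s-1}M,\qquad L_s=\ker N\cap N^{s-1}V,\qquad E_s=\ker N\cap(N^{s-1}V+C).\]
They decrease as $s$ grows. Call $s$ a \emph{break} if $\dim K_s/K_{s+1}$, the multiplicity of $s$ in $\hat\lambda$, is odd.

\begin{lem}\label{lem:filt}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
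\item $\dim E_s/K_s$ is weakly increasing in $s$ and is at most $1$.
\item If $s$ is a break then $K_{s+1}\subsetneq E_{s+1}\subset K_s$. Otherwise $K_s\cap E_{s+1}=K_{s+1}$. Consequently $K_s\cap E_t=K_t$ if $s\leq t$ and $[s,t)$ contains no break.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The space $E_s$ consists of the vectors of $\ker N$ whose image in $V/C$ has height $\geq s$. So $\dim E_s/E_{s+1}$ is at most the number of blocks of size $s$ in $V/C$, which is $\dim K_s/K_{s+1}$. This is the monotonicity. For large $s$ we have $E_s=\ker N\cap C$, of dimension at most 1.

(b) Define a bilinear form on $K_s$ by $(N^{s-1}y,u)\mapsto\br{y,u}$, where $y\in M\cap\ker N^s$. It is well defined because $\ker N^{s-1}\perp K_s$, and it is alternating by \eqref{eq:alt}. Its radical is
\[K_s\cap(M\cap\ker N^s)^\perp=K_s\cap(C+N^sV)=K_s\cap E_{s+1}.\]
Its rank is even, so $\dim(K_s\cap E_{s+1})/K_{s+1}$ is odd exactly when $s$ is a break. Now use $\dim E_{s+1}/K_{s+1}\leq1$.
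\end{proof}

\subsection{Parametrization of orbits}\label{sec:param}
Define the \emph{index function} $\chi\colon\bN\to\bN$ of $z$ and its increments by
\[\chi=d_V-d_M,\qquad \eps_s=\chi(s)-\chi(s-1)=\dim L_s/K_s\in\{0,1\}.\]
Thus the graph of $\chi$ starts at the origin, consists of level and rising steps, and is eventually level. We have
\begin{equation}\label{eq:dim}
\dim L_s=m_{\geq s},\qquad \dim K_s=m_{\geq s}-\eps_s,\qquad \dim K_s/K_{s+1}=m_s-\eps_s+\eps_{s+1}.
\end{equation}
So $\dim K_s\geq i$ holds exactly when $s\leq\lambda_{i+1}$, or when $\lambda_{i+1}<s\leq\lambda_i$ and $\eps_s=0$. Counting these $s$ gives
\begin{equation}\label{eq:hat}
\hat\lambda_i=\lambda_i-\chi(\lambda_i)+\chi(\lambda_{i+1}).
\end{equation}

In the symplectic case, Hesselink \cite{hes79} classifies the $G$-orbits by $\lambda$ together with the restriction to $\und\lambda$ of the function
\[s\mapsto\min\{i\geq 0\mid\br{N^{2i+1}y,y}=0\text{ for all }y\in\ker N^s\}.\]
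This function is our $\chi$. Indeed, by \eqref{eq:square} the condition on $i$ says that the $N$-stable space $N^i\ker N^s$ lies in $v^\perp$, or equivalently in $M$. The image of $\ker N^s$ in the single Jordan block $V/M\simeq C^*$ has dimension $\chi(s)$, so $N^i$ kills it exactly when $i\geq\chi(s)$. In particular $\chi(s)\leq s/2$ for all $s$. It is part of Hesselink's classification that $\chi(s)=s/2$ if $m_s$ is odd.

In the exotic case, the $G$-orbits are classified by the pairs of partitions $(\mu,\nu)$ with $|\mu|+|\nu|=n$, through the conditions
\[\lambda=(\mu+\nu)\cup(\mu+\nu),\qquad\hat\lambda=(\mu_1+\nu_1,\ \nu_1+\mu_2,\ \mu_2+\nu_2,\ \dots);\]
see \cite{kat09}, \cite[Lemma 2.5 and Theorem 6.1]{ah08} and \cite[Section 2]{ss13}. By \eqref{eq:hat} we have $\chi(\lambda_{2i})-\chi(\lambda_{2i+2})=\mu_i-\mu_{i+1}$, and therefore
\begin{equation}\label{eq:mu}
\chi(\mu_i+\nu_i)=\mu_i.
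\end{equation}
In both cases, then, we may label an orbit by $(\lambda,\chi)$, and only the values of $\chi$ on $\und\lambda$ matter.

\subsection{Critical values}
Following Hesselink, let $[a;b]$ be the function $s\mapsto\max(0,\min(b,s-a+b))$. For a finite set $Y\subset\bN^2$, let $\Psi(Y)$ be the pointwise maximum of $0$ and the functions $[a;b]$ with $(a,b)\in Y$.

\begin{defn}\label{def:crit}
A part $r\in\und\lambda$ is \emph{critical} if
\begin{enumerate}[label=(\roman*)]
\item $\chi(s)<\chi(r)$ for all $s\in\und\lambda\cup\{0\}$ with $s<r$, and
\item $s-\chi(s)>r-\chi(r)$ for all $s\in\und\lambda$ with $s>r$.
\end{enumerate}
We put $\X=\{(r,\chi(r))\mid r\text{ is critical}\}$.
\end{defn}
This is \cite[Definition 4.2]{kim19}. (The inequality in (ii) is misprinted there in the opposite direction; compare \cite[Example 4.1]{kim19}.)

\begin{lem}\label{lem:crit}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
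\item For $r\in\und\lambda$, condition \textup{(i)} means $\eps_r=1$ and condition \textup{(ii)} means $\eps_{r+1}=0$. The critical values are all the $r\geq1$ with $(\eps_r,\eps_{r+1})=(1,0)$, and $\chi=\Psi(\X)$.
\item A critical $s$ is a break if and only if $m_s$ is even. Any other $s\geq1$ is a break if and only if $(\eps_s,\eps_{s+1})=(0,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Call $s$ a peak if $(\eps_s,\eps_{s+1})=(1,0)$. Every peak is a part of $\lambda$, by \eqref{eq:dim}. Clearly $\eps_r=1$ implies (i) and $\eps_{r+1}=0$ implies (ii). For the converses, note that a maximal level stretch of the graph begins at $0$ or at a peak, and a maximal rising stretch ends at a peak. The same observation gives $\chi\leq\Psi(\X)$, while $[r;\chi(r)]\leq\chi$ holds for every $r$.

(b) If $m_s$ is odd, we are in the symplectic case and $\chi(s)=s/2$. Then $s$ is a peak, because $\chi(s\pm1)\leq(s\pm1)/2$. The claim now follows from \eqref{eq:dim}.
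\end{proof}

\section{Total Springer representations and the sum over lines}

\subsection{Total Springer representations}
Let $\pi\colon\widetilde\cN=\{(z,V_\bullet)\mid V_\bullet\in\cB_z\}\to\cN$ be the projection, and let $\cS=R\pi_*\ql$. The Springer action of $W$ on $H^*(\cB_z)$ comes from an action on $\cS$ with the following standard properties.
\begin{enumerate}[label=(S\arabic*)]
\item $\cS$ is perverse up to a shift, and $\ql[W]\to\End(\cS)$ is an isomorphism.
\item On the stalk $H^*(\cB)$ at the origin, the action is the classical one. In particular it is the regular representation.
\end{enumerate}
Property (S1) is the Springer correspondence. For the exotic case see \cite[Section 5]{ss13}, where (S2) is Lemma 5.2. For the symplectic case see \cite[Section 6]{xue09} and \cite[Section 13]{jan04}. (There one works with the adjoint Lie algebra. The map between the two nilpotent cones is finite and bijective, so this does not affect $\ell$-adic sheaves. One obtains (S2) by restricting cohomology classes to the regular semisimple part $G/T\times\mathfrak t_{\mathrm{reg}}$ of the Grothendieck resolution.) Every endomorphism of $\cS$ commutes with Frobenius, since this can be tested on the faithful module $H^*(\cB)$.

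Stabilizers in $G$ of points of $\cN$ are connected \cite{spa82,kat09}. By Lang's theorem, the $F$-fixed points of an orbit therefore form a single $G^F$-orbit. For such a point $z$, the \emph{total Springer representation} is the class function
\[\TSp(z)\colon W\to\ql,\qquad w\mapsto\sum_i(-1)^i\tr(wF^*,H^i(\cB_z)).\]
We also denote it by $\TSp(\lambda,\chi)$, or by $\TSp(\mu,\nu)$ in the exotic case.

\subsection{The sum over lines}
The next statement is of Borho--MacPherson type \cite{bm83}, and is also the starting point of \cite{kim18,kim19}. We prove it for both cases by comparing two actions at the origin, a familiar device (see for instance \cite{ahjr14}).

\begin{prop}\label{prop:res}
For $z\in\cN^F$ we have $\Res^W_{W'}\TSp(z)=\sum_l\TSp(z_l)$, where $l$ runs over the $F$-stable admissible lines.
\end{prop}
\begin{proof}
Primes denote the objects of rank $n-1$. Factor $\pi$ as $\widetilde\cN\xrightarrow{f}\cY\xrightarrow{g}\cN$, where $\cY$ is the variety of pairs $(z,l)$ with $l$ admissible. A local section of $G\to\bP(V)$ over an open set $U$ identifies the part of $\cY$ above $U$ with the product of $U$, an affine space and $\cN'$. The last coordinate is $z_l$, and $f$ becomes the base change of $\pi'$. So $\cK=Rf_*\ql$ is perverse up to a shift, and is locally the pullback of $\cS'$. The action of $W'$ on $\cS'$ is equivariant for the connected group $G'$, so the local actions glue to an action on $\cK$. This gives a second action $\sigma$ of $W'$ on $\cS=Rg_*\cK$. The Grothendieck trace formula for $\cK$ on $g^{-1}(z)$, with Frobenius twisted by $w\in W'$, reads
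\[\sum_i(-1)^i\tr(\sigma(w)F^*,H^i(\cB_z))=\sum_l\TSp(z_l)(w).\]

It remains to show that $\sigma$ is conjugate in $\End(\cS)$ to the Springer action of $W'$. The element $\theta=|W'|^{-1}\sum_{w\in W'}w\,\sigma(w)^{-1}$ satisfies $w\theta=\theta\sigma(w)$. On $H^*(\cB)$, both actions commute with multiplication by the hyperplane class $x$ of $\bP(V)$. By (S2), both induce the classical action on $H^*(\cB)/xH^*(\cB)=H^*(\cB')$. So $\theta$ is the identity modulo the nilpotent element $x$, and hence is bijective on $H^*(\cB)$. By (S1) and (S2), $\theta$ is invertible.
\end{proof}

\section{Calculation}\label{sec:calc}
Fix $z\in\cN^F$. For a line $l=\kk u\subset\ker N$, let
\[\alpha\leq r\leq\beta\]
be the heights of $u$ in $M$, $V$ and $V/C$, with $\alpha=0$ if $l$ is not admissible. Thus $u$ lies in $K_s$, $L_s$, $E_s$ exactly when $s\leq\alpha$, $s\leq r$, $s\leq\beta$ respectively. We call $r$ the height of $l$; it is a part of $\lambda$. Say that $r$ is \emph{special} if we are in the symplectic case and $\chi(r)=r/2$. Put $\bar r=r-1$ if $r$ is special and $\alpha<r$, and put $\bar r=r$ otherwise.

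\subsection{The effect of one line}
\begin{lem}\label{lem:line}
Let $l$ be admissible and let $(\lambda',\chi')$ be the label of $z_l$. Then $\lambda'=\lambda^{(r)}$ if $\bar r=r$, and $\lambda'=\lambda^{[r]}$ if $\bar r=r-1$. Moreover
\[\chi'=\chi+\one_{[\alpha,\bar r)}-\one_{[r,\beta)}.\]
\end{lem}
\begin{proof}
Let $U$ be $V$ or $M$. The corresponding space for $z_l$ is $U'=(U\cap l^\perp)/l$. Since $U\cap l^\perp$ is dual to $V/(U^\perp+l)$, two applications of \eqref{eq:box} give
\[d_{U'}=d_U-\one_{[\Ht_{V/U^\perp}(u),\infty)}-\one_{[\Ht_{U\cap l^\perp}(u),\infty)}.\]
Write $u=N^{\alpha-1}y$ with $y\in M$. Then $y\in l^\perp$ by \eqref{eq:alt}, so $u$ still has height $\alpha$ in $M\cap l^\perp$. Hence
\begin{equation}\label{eq:dM}
d_{M'}=d_M-\one_{[\beta,\infty)}-\one_{[\alpha,\infty)}.
\end{equation}

It now suffices to show that $\Ht_{l^\perp}(u)=\bar r$. The formula $\varphi(N^{r-1}y)=\br{N^{r-1}y,y}$, for $y\in\ker N^r$, defines a function on $L_r$, because $\ker N^{r-1}\perp L_r$. If $\varphi(u)=0$, the preimages of $u$ under $N^{r-1}$ lie in $l^\perp$, and the height is $r$. Otherwise none of them does, and the height is $r-1$ because $NV\subset l^\perp$. Now $\varphi=0$ unless $r$ is special. If $r$ is special, then $\varphi$ is the square of a nonzero linear form, by \eqref{eq:square} and \ref{sec:param}. It vanishes on $K_r$ by \eqref{eq:alt}, and $\dim L_r/K_r\leq1$, so its zero set is exactly $K_r$.
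\end{proof}

\subsection{Three types of lines}\label{sec:types}
We have $u\in L_s-K_s$ for $\alpha<s\leq r$, and $u\in E_s-L_s$ for $r<s\leq\beta$. So Lemma \ref{lem:filt} gives
\begin{equation}\label{eq:shape}
\eps_s=1\ \text{ for }\alpha<s\leq r,\qquad\eps_s=0\ \text{ for } r<s\leq\beta,\qquad\alpha\text{ is a break if }1\leq\alpha<\beta.
\end{equation}
Suppose for a moment that $\alpha<r$. By Lemma \ref{lem:crit}(b), either $\alpha=0$ or $\eps_\alpha=0$. So $[\alpha,r]$ is the longest interval ending at $r$ on which $\chi$ rises. In particular $l$ is admissible if and only if $\chi(r)\neq r$, and in that case
\begin{equation}\label{eq:raise}
\chi+\one_{[\alpha,\bar r)}=\Psi\bigl(\X\cup\{(\bar r-1,\chi(\bar r))\}\bigr).
\end{equation}
Indeed, $[\bar r-1;\chi(\bar r)]$ equals $\chi+1$ on $[\alpha,\bar r)$. It agrees with $\chi$ at $\alpha-1$ and at $\bar r$, so it is at most $\chi$ outside that interval.

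We now express $\chi'$ in terms of $\Psi$. Write $c=\chi(r)$.

\noindent\textbf{Type $0$: $\alpha=r=\beta$.} Here $\lambda'=\lambda^{(r)}$ and $\chi'=\Psi(\X)$.

\noindent\textbf{Type $+$: $\alpha<r=\beta$.} Here $l$ is admissible unless $c=r$, and then $\chi'$ is \eqref{eq:raise}. The point added to $\X$ is $(r-2,c-1)$ if $r$ is special and $(r-1,c)$ otherwise.

\noindent\textbf{Type $-$: $r<\beta$.} By \eqref{eq:shape}, $\eps_{r+1}=0$, and either $\eps_r=1$ or $r$ is a break. So $r$ is critical by Lemma \ref{lem:crit}. If $m_r$ is even then $r$ is a break, and Lemma \ref{lem:filt}(b) gives $\alpha=\bar r=r$. If $m_r$ is odd then $r$ is special and not a break, and the same lemma gives $\alpha<r$ and $\bar r=r-1$. In either case $l$ is admissible and
\[\chi+\one_{[\alpha,\bar r)}=\Psi(Y),\qquad\text{where } Y=\X\cup\{(\bar r-1,c-1)\}.\]
This follows from $\chi(r-1)=c-1$, together with \eqref{eq:raise} if $m_r$ is odd.

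Let $p=\sup\{s\mid\chi(s)=c\}$, so that $r<\beta\leq p\leq\infty$. Deleting $(r,c)$ from $Y$ lowers $\Psi(Y)$ from $c$ to $c-1$ on $[r,p)$, since no other point of $Y$ contributes $c$ there. It has no other effect: $[r;c]$ is bounded by $[\bar r-1;c-1]$ on $[0,r)$, and by the function of the next critical point on $[p,\infty)$. If $\beta<p$, adding the point $(\beta,c)$ then restores the value $c$ on $[\beta,p)$ and changes nothing else. Hence
\[\chi'=\begin{cases}\Psi\bigl(Y-\{(r,c)\}\bigr)&\text{if }\beta=p,\\ \Psi\bigl((Y-\{(r,c)\})\cup\{(\beta,c)\}\bigr)&\text{if }\beta<p.\end{cases}\]

\subsection{Counting}\label{sec:count}
All the spaces $K_s,L_s,E_s$ are defined over $\Fq$. Fix $r\in\und\lambda$ and put $a=m_{\geq r}$, $b=m_{>r}$. There are $(q^a-q^b)/(q-1)$ lines of height $r$ which are $F$-stable. We sort them by type.

Type $-$ occurs only for critical $r$. In that case let $p$ be as above, and let $s$ be an integer with $r<s\leq p$. Since $\eps_r=1$, Lemma \ref{lem:filt}(a) shows that $E_s\subset E_r=L_r$, and that $K_s=L_s$ is a hyperplane in $E_s$. There is no break in $[r+1,s)$, so $E_s\cap L_{r+1}=E_s\cap K_{r+1}=L_s$. The lines of height $r$ with $\beta\geq s$ therefore form the affine space $\bP(E_s)-\bP(L_s)$, which has $q^{m_{\geq s}}$ rational points. Let $j$ be the largest part of $\lambda$ smaller than $p$. We find $q^b$ lines of type $-$, of which
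\begin{equation}\label{eq:beta}
q^{m_{\geq k}}-q^{m_{>k}}\ \text{ have }\beta=k\quad(r<k\leq j),\qquad\text{and the other }\ q^{m_{>j}}\ \text{ have }\beta=p.
\end{equation}

The lines of type $0$ form $\bP(K_r)-\bP(K_r\cap E_{r+1})$. If $\eps_r=0$, every line of height $r$ has this type. If $\eps_r=1$, then $\dim K_r=a-1$. By Lemmas \ref{lem:filt}(b) and \ref{lem:crit}(b), the space $K_r\cap E_{r+1}$ then has dimension $b+1$ if $r$ is critical and $m_r$ is even, and dimension $b-\eps_{r+1}$ otherwise. The remaining lines have type $+$. This gives the following numbers.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|c|c|c|}
\hline
&\text{type }0&\text{type }+&\text{type }-\\ \hline
\eps_r=0&(q^a-q^b)/(q-1)&0&0\\ \hline
\eps_r=\eps_{r+1}=1&(q^{a-1}-q^{b-1})/(q-1)&q^{a-1}-q^{b-1}&0\\ \hline
r\text{ critical, }m_r\text{ even}&(q^{a-1}-q^{b+1})/(q-1)&q^{a-1}&q^b\\ \hline
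r\text{ critical, }m_r\text{ odd}&(q^{a-1}-q^{b})/(q-1)&q^{a-1}-q^b&q^b\\ \hline
\end{array}
\end{equation}

\section{Main theorems}
We can now collect the terms of Proposition \ref{prop:res}. In both theorems, terms with coefficient zero are omitted. For a critical $r$, let $j$ be the largest part of $\lambda$ which has $\chi(j)=\chi(r)$ and satisfies Definition \ref{def:crit}(ii). That condition means $\eps_{j+1}=0$, so this is the $j$ of \eqref{eq:beta}.

\begin{thm}[The symplectic Lie algebra in characteristic 2; {\cite[Theorem 7.1]{kim19}}]\label{thm:main}
In the symplectic case, for every label $(\lambda,\chi)$, the function $\Res^W_{W'}\TSp(\lambda,\chi)$ equals
\begin{align*}
&\sum_{\substack{r\in\und\lambda\\ \textup{not critical}}}\left[\frac{q^{m_{\geq r}-1}-q^{m_{>r}-1}}{q-1}\,T^0_r+\bigl(q^{m_{\geq r}-1}-q^{m_{>r}-1}\bigr)T^+_r\right]\\
{}+{}&\sum_{\substack{r\textup{ critical}\\ m_r\textup{ even}}}\left[\frac{q^{m_{\geq r}-1}-q^{m_{>r}+1}}{q-1}\,T^0_r+q^{m_{\geq r}-1}\,T^+_r+\Sigma_r\bigl(\lambda^{(r)},\X^*\bigr)\right]\\
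{}+{}&\sum_{\substack{r\textup{ critical}\\ m_r\textup{ odd}}}\left[\frac{q^{m_{\geq r}-1}-q^{m_{>r}}}{q-1}\,T^0_r+\bigl(q^{m_{\geq r}-1}-q^{m_{>r}}\bigr)T^+_r+\Sigma_r\bigl(\lambda^{[r]},\X^{**}\bigr)\right].
\end{align*}
Here $\X^*$ and $\X^{**}$ are obtained from $\X$ by replacing $(r,\chi(r))$ with $(r-1,\chi(r)-1)$ and $(r-2,\chi(r)-1)$ respectively, and
\begin{align*}
T^0_r&=\TSp\bigl(\lambda^{(r)},\Psi(\X)\bigr),\\
T^+_r&=\begin{cases}\TSp\bigl(\lambda^{(r)},\Psi(\X\cup\{(r-1,\chi(r))\})\bigr)&\textup{if }\chi(r)\neq r/2,\\ \TSp\bigl(\lambda^{[r]},\Psi(\X\cup\{(r-2,\chi(r)-1)\})\bigr)&\textup{if }\chi(r)=r/2,\end{cases}\\
\Sigma_r(\lambda',Z)&=q^{m_{>j}}\,\TSp\bigl(\lambda',\Psi(Z)\bigr)+\sum_{r<k\leq j}\bigl(q^{m_{\geq k}}-q^{m_{>k}}\bigr)\TSp\bigl(\lambda',\Psi(Z\cup\{(k,\chi(r))\})\bigr).
\end{align*}
\end{thm}
\begin{proof}
Insert the labels of \ref{sec:types} and the numbers \eqref{eq:beta} and \eqref{eq:table} into Proposition \ref{prop:res}. The last three rows of the table give the three brackets. The first row also gives the first bracket: if $\eps_r=0$ then $(r-1,\chi(r))$ lies on the graph of $\chi$, so $T_r^+=T_r^0$, and the two coefficients add up to $(q^{m_{\geq r}}-q^{m_{>r}})/(q-1)$.
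\end{proof}

\begin{thm}[The exotic case; {\cite[Theorem 12.1]{kim19}}]\label{thm:exo}
Let $|\mu|+|\nu|=n$, and let $h_s$ be the number of parts of $\mu+\nu$ which are $\geq s$. For $r\in\und{\mu+\nu}$ put $i=h_r$ and $e=h_{r+1}$, and define
\begin{align*}
A_r&=\TSp\bigl(\mu^{-[i,i]},\nu\bigr),\\
B_r&=\TSp\bigl(\mu^{+[i+1,g]},\nu^{-[i,g]}\bigr),\quad g=\max\{t\mid\nu_t=\nu_i\}\qquad(B_r=0\textup{ if }\nu_i=0),\\
D_{r,k}&=\TSp\bigl(\mu^{-[h_k+1,i]},\nu^{+[h_k+1,i-1]}\bigr).
\end{align*}
Then $\Res^W_{W'}\TSp(\mu,\nu)$ is the sum over $r\in\und{\mu+\nu}$ of the following expressions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mu_i=\mu_{i+1}$:
\[\frac{q^{2i}-q^{2e}}{q-1}\,\TSp\bigl(\mu,\nu^{-[i,i]}\bigr).\]
\item If $\mu_i>\mu_{i+1}$, $e\geq1$ and $\nu_e=\nu_i$:
\[\frac{q^{2i-1}-q^{2e-1}}{q-1}\,A_r+\bigl(q^{2i-1}-q^{2e-1}\bigr)B_r.\]
\item Otherwise, that is, if $r$ is critical:
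\[\frac{q^{2i-1}-q^{2e+1}}{q-1}\,A_r+q^{2i-1}B_r+q^{2h_{j+1}}D_{r,j+1}+\sum_{r<k\leq j}\bigl(q^{2h_k}-q^{2h_{k+1}}\bigr)D_{r,k}.\]
\end{enumerate}
\end{thm}
\begin{proof}
We have $m_{\geq s}=2h_s$. By \eqref{eq:mu} and Lemma \ref{lem:crit}(a), the three cases are the first three rows of \eqref{eq:table}. Together with \eqref{eq:beta}, this accounts for the coefficients.

It remains to find the bipartition $(\mu',\nu')$ of $z_l$, for an admissible line $l$ of height $r$. By Lemma \ref{lem:line}, $\mu'+\nu'=(\mu+\nu)^{-[i,i]}$ and $\chi'=\chi+\one_{[\alpha,r)}-\one_{[r,\beta)}$. By \eqref{eq:mu}, $\mu'_t=\chi'(\mu'_t+\nu'_t)$. In type $0$ only row $i$ changes, and $\mu'_i=\mu_i-\eps_r$. In type $+$ we have $\mu'_i=\mu_i$, and $[\alpha,r)$ consists of the $s<r$ with $s-\chi(s)=\nu_i$. So $\mu_t$ goes up by one exactly for $i<t\leq g$, which gives $B_r$. These lines are inadmissible precisely when $\chi(r)=r$, that is, $\nu_i=0$. In type $-$ we have $\alpha=r$, so $\mu_t$ goes down by one exactly for $h_\beta<t\leq i$, where $h_\infty=0$. This gives $D_{r,\beta}$, and $h_p=h_{j+1}$.
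\end{proof}

\begin{rmk}
The statements differ from those of \cite{kim19} only in notation and grouping. The second sum in Theorem \ref{thm:main} combines Kim's second and fourth sums. Cases (a) and (b) of Theorem \ref{thm:exo} are his first and third sums, and (c) combines his second (where $j=r$) and fourth. His $M(\mu)$ and $M(\nu)$ are our $i$ and $g$.
\end{rmk}

\part{Further remarks}

\section{Equivalence of the two formulas}\label{sec:equiv}
Given a symplectic label $(\lambda,\chi)$, cut the sequence $\lambda_1,\lambda_2,\dots$ into single terms $r$ with $\chi(r)=r/2$ and pairs $r,r$ with $\chi(r)<r/2$. Replace each single term by $r/2$ and each pair by $\chi(r),r-\chi(r)$. Read the resulting sequence $c_1,c_2,\dots$ as $\mu_1,\nu_1,\mu_2,\nu_2,\dots$. This defines a bijection $\iota$ from symplectic orbits to bipartitions, hence to exotic orbits; see \cite{spa82} and \cite[8.1]{xue12}.

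\begin{thm}[{\cite[Theorem 13.5]{kim19}}]
Let $\cO$ and $\cO'$ be symplectic orbits of ranks $n$ and $n-1$. The total coefficient of $\cO'$ in Theorem \ref{thm:main} for $\cO$, and that of $\iota(\cO')$ in Theorem \ref{thm:exo} for $\iota(\cO)$, are the same polynomial in $q$.
\end{thm}
\begin{proof}
Whether or not $\lambda_i,\lambda_{i+1}$ form a pair, we have $c_i+c_{i+1}=\lambda_i-\chi(\lambda_i)+\chi(\lambda_{i+1})$. By \eqref{eq:hat}, $\iota$ therefore preserves $\hat\lambda$. The sums $c_i+c_{i+1}$ determine the $c_i$, so $\hat\lambda$ determines the orbit in both cases.

Each of the two coefficients counts the $F$-stable admissible lines $l$ with $z_l$ in the given orbit. By \eqref{eq:dM}, that orbit depends only on $\hat\lambda$, $\alpha$ and $\beta$. For $1\leq s\leq t$, the lines with $\alpha\geq s$ and $\beta\geq t$ form $\bP(K_s\cap E_t)$. By Lemma \ref{lem:filt},
\[\dim(K_s\cap E_t)=\begin{cases}\dim K_t+1&\text{if }[s,t)\text{ contains a break},\\ \dim K_t&\text{otherwise}.\end{cases}\]
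The right side depends only on $\hat\lambda$. By inclusion and exclusion, the number of lines with given $(\alpha,\beta)$ is a polynomial in $q$ which depends only on $\hat\lambda$.
\end{proof}

\section{An example}\label{sec:example}
Write a symplectic label as a product of symbols $r^{m_r}_{\chi(r)}$, and consider $3^2_12^1_1$, so that $n=4$. The index function takes the values $0,0,1,1,\dots$, and $\X=\{(2,1)\}$. The $q+1$ lines of height 3 have type $0$. The $q^2$ lines of height 2 have type $-$; one has $\beta=\infty$ and the others have $\beta=3$. So
\[\Res^W_{W'}\TSp(3^2_12^1_1)=(q+1)\,\TSp(2^3_1)+\TSp(3^2_0)+(q^2-1)\,\TSp(3^2_1).\]
Here $\hat\lambda=(3,3,1)$, and the corresponding bipartition is $((1,1),(2))$. Theorem \ref{thm:exo} gives the matching formula
\[\Res^W_{W'}\TSp((1,1),(2))=(q+1)\,\TSp((1,1),(1))+\TSp(\emptyset,(3))+(q^2-1)\,\TSp((1),(2)).\]

\begin{thebibliography}{AHJR14}

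\bibitem[AH08]{ah08}
Achar, P.~N. and Henderson, A., \emph{Orbit closures in the enhanced nilpotent cone}, Adv. Math. \textbf{219} (2008), 27--62.

\bibitem[AHJR14]{ahjr14}
Achar, P.~N., Henderson, A., Juteau, D., and Riche, S., \emph{Weyl group actions on the Springer sheaf}, Proc. Lond. Math. Soc. (3) \textbf{108} (2014), 1501--1528.

\bibitem[AHS11]{ahs11}
Achar, P.~N., Henderson, A., and Sommers, E., \emph{Pieces of nilpotent cones for classical groups}, Represent. Theory \textbf{15} (2011), 584--616.

\bibitem[BM83]{bm83}
Borho, W. and MacPherson, R., \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque \textbf{101--102} (1983), 23--74.

\bibitem[Hes79]{hes79}
Hesselink, W.~H., \emph{Nilpotency in classical groups over a field of characteristic 2}, Math. Z. \textbf{166} (1979), 165--181.

\bibitem[Jan04]{jan04}
Jantzen, J.~C., \emph{Nilpotent orbits in representation theory}, Lie Theory, Progr. Math., vol. 228, Birkh\"auser, 2004, pp.~1--211.

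\bibitem[Kat09]{kat09}
Kato, S., \emph{An exotic Deligne--Langlands correspondence for symplectic groups}, Duke Math. J. \textbf{148} (2009), 305--371.

\bibitem[Kat11]{kat11}
Kato, S., \emph{Deformations of nilpotent cones and Springer correspondences}, Amer. J. Math. \textbf{133} (2011), 519--553.

\bibitem[Kim18]{kim18}
Kim, D., \emph{On the Betti numbers of Springer fibers for classical types}, arXiv:1810.01034 (2018).

\bibitem[Kim19]{kim19}
Kim, D., \emph{On total Springer representations for the symplectic Lie algebra in characteristic 2 and the exotic case}, arXiv:1909.01901 (2019).

\bibitem[NRS18]{nrs18}
Nandakumar, V., Rosso, D., and Saunders, N., \emph{Irreducible components of exotic Springer fibres}, J. Lond. Math. Soc. (2) \textbf{98} (2018), 609--637.

\bibitem[Spa76]{spa76}
Spaltenstein, N., \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. \textbf{38} (1976), 452--456.

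\bibitem[Spa82]{spa82}
Spaltenstein, N., \emph{Nilpotent classes and sheets of Lie algebras in bad characteristic}, Math. Z. \textbf{181} (1982), 31--48.

\bibitem[SS13]{ss13}
Shoji, T. and Sorlin, K., \emph{Exotic symmetric space over a finite field, I}, Transform. Groups \textbf{18} (2013), 877--929.

\bibitem[Tra09]{tra09}
Travkin, R., \emph{Mirabolic Robinson--Schensted--Knuth correspondence}, Selecta Math. (N.S.) \textbf{14} (2009), 727--758.

\bibitem[Xue09]{xue09}
Xue, T., \emph{Nilpotent orbits in classical Lie algebras over finite fields of characteristic 2 and the Springer correspondence}, Represent. Theory \textbf{13} (2009), 371--390.

\bibitem[Xue12]{xue12}
Xue, T., \emph{Combinatorics of the Springer correspondence for classical Lie algebras and their duals in characteristic 2}, Adv. Math. \textbf{230} (2012), 229--262.

\end{thebibliography}
\end{document}
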